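\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\numberwithin{equation}{section}

\title{Optimal exponents for solvability and multiplicity\\
in the scalar field equation on the half space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider positive solutions to $-\Delta u+u=u^p$ in $\R^N_+$ with boundary value $\kappa\mu$, where $\mu$ is a Radon measure. For $p$ below the Joseph--Lundgren exponent $p_{JL}$, Katayama obtained a solution at the existence threshold $\kappa^*$ and two solutions for $\kappa$ slightly below it. We prove that two solutions exist for all admissible data and \emph{all} $\kappa\in(0,\kappa^*)$ if and only if $p$ is Sobolev subcritical, or critical with $N\le5$. We also prove that $p<p_{JL}$ is necessary for each of Katayama's conclusions. For every $p\ge p_{JL}$ there is a smooth datum with no solution at $\kappa^*$ and exactly one solution for each $\kappa$ slightly below $\kappa^*$.
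\end{abstract}

\section{Introduction}
We study the number of solutions to the problem
\begin{equation}\tag{$\mathrm P_\kappa$}\label{P}
\left\{\begin{aligned}
&-\Delta u+u=u^p,\quad u>0&&\text{in }\R^N_+:=\{x_N>0\},\\
&u(x',x_N)\to0&&\text{as }x_N\to\infty,\\
&u(\cdot,0)=\kappa\mu&&\text{on }\R^{N-1},
\end{aligned}\right.
\end{equation}
where $N\ge1$, $p>1$, $\kappa>0$, and $\mu\ne0$ is a nonnegative Radon measure. The answer is governed by the exponents
\[
p_S:=\frac{N+2}{N-2}\quad(N\ge3),\qquad p_{JL}:=1+\frac4{N-4-2\sqrt{N-1}}\quad(N\ge11),
\]
which are set to $\infty$ in the remaining dimensions.

For the data described in Definition~\ref{Def} below, Katayama \cite[Theorem 1.1]{K} found $\kappa^*\in(0,\infty)$ such that \eqref{P} has a minimal solution $u^\kappa$ if $\kappa<\kappa^*$, and no solution if $\kappa>\kappa^*$. Our purpose is to decide for which $N$ and $p$ each of the following properties holds for all such data.
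\begin{enumerate}[label={\rm(\Alph*)}]
\item Problem \eqref{P} with $\kappa=\kappa^*$ has exactly one solution.
\item For some $\kappa_*\in[0,\kappa^*)$, there are at least two solutions whenever $\kappa_*<\kappa<\kappa^*$.
\item There are at least two solutions whenever $0<\kappa<\kappa^*$.
\end{enumerate}

Ai and Zhu \cite{AZ} proved (A) and (C) for $H^1$-solutions when $N\ge2$, $p<p_S$, and $\mu\in H^{1/2}\cap L^\infty$. The main result of \cite{K}, Theorem 1.2, gives (A) and (B) for measure data and $p<p_{JL}$. Its second solution comes from local bifurcation, so the size of $\kappa_*$ is left open, as is the range $p\ge p_{JL}$.

Related problems suggest what to expect. For critical equations with an interior forcing term, Deng and Li \cite{DL} and Naito and Sato \cite{NS} found a change of behavior between $N\le5$ and $N\ge6$. For $-\Delta u=\lambda(1+u)^p$ in a ball with $p\ge p_{JL}$, the extremal solution is singular and classical solutions are unique \cite{JL,BV}. D\'avila and Dupaigne \cite{DD} studied the persistence of singular extremal solutions under perturbations of the ball. These results on the ball start from an explicit singular solution, and the uniqueness rests on an ODE. Neither is available for \eqref{P}.

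We use the framework of \cite{K}. Let $G[\cdot]$ and $P[\cdot]$ be the Dirichlet Green operator and the Poisson operator of $-\Delta+1$ in $\R^N_+$. Put $h(t):=\min\{t,1\}$, and let $L^q_\alpha$ be the space with norm $\|h(x_N)^\alpha f\|_{L^q(\R^N_+)}$.

\begin{Definition}\label{Def}
Let $q\in(p,\infty)$ and $\alpha\ge0$ satisfy
\begin{equation}\label{qa}
\frac1q+\alpha<\frac2p,\qquad\frac Nq+\alpha<\frac2{p-1}.
\end{equation}
We call $\mu$ \emph{admissible} if $P[\mu]\in L^q_\alpha$. A \emph{solution} to \eqref{P} is a positive function $u\in L^q_\alpha$ with $u=\kappa P[\mu]+G[u^p]$.
\end{Definition}

The first theorem extends the multiplicity to the whole parameter interval.

\begin{Theorem}\label{T1}
Let $1<p<p_S$, or let $p=p_S$ and $3\le N\le5$. Then, for every admissible $\mu$ and every $\kappa\in(0,\kappa^*)$, problem \eqref{P} has at least two solutions.
\end{Theorem}

The second shows that this fails for all other $N$ and $p$. We write $C^2_b$ for the $C^2$ functions that are bounded together with their first and second derivatives.

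\begin{Theorem}\label{T2}
Let $p>p_S$, or let $p=p_S$ and $N\ge6$. Let $\mu\in C^2_b(\R^{N-1})$ be admissible and satisfy
\begin{equation}\label{star}
x'\cdot\nabla\mu\le C\mu^\vartheta,\qquad\vartheta:=\max\{2-p,0\},
\end{equation}
for some $C>0$, where $\mu^0:=1$. Then $u^\kappa$ is the only solution to \eqref{P} for all small $\kappa>0$.
\end{Theorem}

For example, every nontrivial radially nonincreasing $\mu\in C^2_c$ is allowed. The third theorem, whose proof takes most of the paper, shows that both (A) and (B) fail once $p\ge p_{JL}$.

\begin{Theorem}\label{T3}
Let $N\ge11$ and $p\ge p_{JL}$. There is a smooth, positive, exponentially decaying $\mu\in C_b^2(\R^{N-1})$ with the following properties, for every $(q,\alpha)$ as in Definition~{\rm\ref{Def}}.
\begin{enumerate}[label={\rm(\roman*)}]
\item Problem \eqref{P} has no solution for $\kappa=\kappa^*$. As $\kappa\uparrow\kappa^*$, the functions $u^\kappa$ increase to a function with exactly one singular point, which lies in the interior of $\R^N_+$.
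\item There is $\kappa_1<\kappa^*$ such that $u^\kappa$ is the only solution to \eqref{P} for $\kappa_1<\kappa<\kappa^*$.
\end{enumerate}
\end{Theorem}

Together with \cite[Theorem 1.2]{K}, these theorems settle our question.

\begin{Corollary}
Fix $N\ge1$ and $p>1$.
\begin{enumerate}[label={\rm(\roman*)}]
\item {\rm(A)} holds for all admissible data if and only if $p<p_{JL}$.
\item {\rm(B)} holds for all admissible data if and only if $p<p_{JL}$.
\item {\rm(C)} holds for all admissible data if and only if $p<p_S$, or $p=p_S$ and $N\le5$.
\end{enumerate}
\end{Corollary}

\begin{Remark}
The uniqueness assertions assume no symmetry, Morse index bound, or energy bound on the solutions. We do not decide whether the datum of Theorem~\ref{T3} gives uniqueness on all of $(0,\kappa^*)$.
\end{Remark}

Theorem~\ref{T1} follows the mountain pass strategy of \cite{AZ,BN,NS}, with Hardy's inequality controlling the singular data. Theorem~\ref{T2} uses a Pohozaev identity, in the spirit of \cite{NS,S}.

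For Theorem~\ref{T3} we join $0$ to the radial singular solution of $-\Delta u=u^p$ by a path of homogeneous solutions that are strictly stable in a half space. Moving slowly along this path as $\log|x|$ varies produces a singular stable solution of our equation. Near $\kappa^*$, a blow-up analysis and moving planes then show that every solution lies below the singular one, which forces uniqueness.

Section~\ref{S2} collects properties of solutions. Sections~\ref{S3} and~\ref{S4} prove Theorems~\ref{T1} and~\ref{T2}. Section~\ref{S5} constructs the singular solution, and Section~\ref{S6} proves Theorem~\ref{T3}. The appendix proves an $\varepsilon$-regularity lemma.

\section{Properties of solutions and a Pohozaev inequality}\label{S2}
The letters $c,C$ denote positive constants that may change from line to line. We write $B_r:=B(0,r)$, $\|\omega\|^2:=\int(|\nabla\omega|^2+\omega^2)$, and
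\[
m:=\frac2{p-1},\qquad b:=N-2-2m.
\]
For $N\ge3$, the number $b$ has the sign of $p-p_S$. We quote the following facts from Remark 1.1, Lemma 3.1, Section 5, and Lemma 4.1 of \cite{K}, in this order.

\begin{Proposition}\label{known}
Let $\mu$ be admissible.
\begin{enumerate}[label={\rm(\roman*)}]
\item Every solution belongs to $C^2(\R^N_+)$ and satisfies $-\Delta u+u=u^p$ there.
\item If $0<v\in L^q_\alpha$ and $v\ge\kappa P[\mu]+G[v^p]$, then $u^\kappa$ exists and $u^\kappa\le v$. It is the increasing limit of $U_0:=\kappa P[\mu]$, $U_{j+1}:=\kappa P[\mu]+G[U_j^p]$.
\item If $\kappa<\kappa^*$, then $p\int(u^\kappa)^{p-1}\omega^2\le\|\omega\|^2$ for all $\omega\in H^1_0(\R^N_+)$.
\item If $a\in L^{q/(p-1)}_{(p-1)\alpha}$, then some iterate of $f\mapsto G[af]$ maps $L^q_\alpha$ into $L^r_\beta$ for all $r\in(1,\infty)$ and $\beta>-1-1/r$.
\end{enumerate}
\end{Proposition}

\begin{Lemma}\label{reg}
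Let $\mu$ be admissible and let $u$ be a solution to \eqref{P}.
\begin{enumerate}[label={\rm(\roman*)}]
\item The function $h(x_N)^2u^{p-1}$ is bounded, and it tends to $0$ uniformly as $x_N\to0$ and as $|x|\to\infty$.
\item If $\mu\in C^2_b$, then $u\in C^1(\overline{\R^N_+})$, both $u$ and $\nabla u$ are bounded, and $u\to0$ as $|x|\to\infty$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $d:=h(x_N)$ and $B:=B(x,d/2)$. Then
\[
d^2\Big(|B|^{-1}\int_Bu^q\Big)^{(p-1)/q}\le Cd^{2-(p-1)(N/q+\alpha)}\|u1_B\|_{L^q_\alpha}^{p-1},
\]
and the power of $d$ on the right is positive. Since $q/(p-1)>\max\{N/2,1\}$, the local maximum principle \cite[Theorem 8.17]{GT} for $-\Delta u\le u^{p-1}u$ gives
\begin{equation}\label{mean}
u(x)\le C\Big(|B|^{-1}\int_Bu^q\Big)^{1/q}.
\end{equation}
This proves (i).

If $\mu$ is bounded, so is each $U_j$, and $0\le u-U_{j+1}\le G[pu^{p-1}(u-U_j)]$. By Proposition~\ref{known}(iv), $u-U_j\in L^r_{-1}$ for some $j$ and some $r>\max\{N,q\}$. Hence \eqref{mean} gives $u(x)\le C+Cd^{1-N/r}\le C$. Local $W^{2,r}$ estimates up to the boundary give the assertions on $\nabla u$. The decay follows from (i) and uniform continuity.
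\end{proof}

For $v,w\ge0$ we set
\begin{gather*}
g(v,w):=(v+w)^p-v^p,\qquad F(v,w):=\int_0^wg(v,t)\,dt,\\
k(v,w):=\partial_vF=g-pv^{p-1}w=p(p-1)w^2\int_0^1(1-t)(v+tw)^{p-2}\,dt.
\end{gather*}
By homogeneity, $vk+wg=(p+1)F$, and for every $\varepsilon>0$,
\begin{equation}\label{el1}
w^p\le g\le(1+\varepsilon)w^p+C_\varepsilon v^{p-1}w,\qquad c\le\frac{k}{(v+w)^{p-2}w^2}\le C.
\end{equation}
The quotient $k/w^{\min\{2,p\}}$ is nondecreasing in $w$. With $p_0:=\min\{3,p+1\}>2$, this gives
\begin{equation}\label{el2}
\int_0^wk(v,t)\,dt\le\frac{wk}{p_0},\qquad\frac12wg-F\ge\Big(\frac12-\frac1{p_0}\Big)wk.
\end{equation}

\begin{Lemma}\label{Poh}
Let $p\ge p_S$, let $\mu\in C^2_b$ be admissible, and let $u$ solve \eqref{P} with $\kappa<\kappa^*$. Set $v:=u^\kappa$ and $w:=u-v\ge0$. Suppose that $z:=(x-x_0)\cdot\nabla v+mv\le Z$, where $x_0\in\overline{\R^N_+}$ and $Z\ge0$. Then $w\in H^1_0(\R^N_+)$ and
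\begin{equation}\label{poh1}
\int w^2\le\int Zk(v,w).
\end{equation}
If $p>p_S$, then, with $C=C(N,p)$,
\begin{equation}\label{poh2}
\int\big(w^2+wk(v,w)\big)\le C\int_{\{w\le CZ\}}Zk(v,w).
\end{equation}
\end{Lemma}
\begin{proof}
We have $-\Delta w+w=g(v,w)\le pu^{p-1}w$, and $w=0$ on the boundary. By Lemma~\ref{reg}(ii), comparison, and Schauder estimates, $w$ is $C^2$ up to the boundary, and $w$ and $\nabla w$ decay exponentially. Multiply the equation by $(x-x_0)\cdot\nabla w+\frac{N-2}2w$ and integrate. Using $vk+wg=(p+1)F$, we obtain
\[
b\int\Big(\frac12wg-F\Big)+\int w^2+\frac{(x_0)_N}2\int_{\partial\R^N_+}|\nabla w|^2=\int zk.
\]
Now \eqref{el2} gives \eqref{poh1}. If $b>0$ and $C$ is large, the integral of $Zk$ over $\{w>CZ\}$ is absorbed by the first term. This gives \eqref{poh2}.
\end{proof}

\section{Existence of a second solution for all $\kappa<\kappa^*$}\label{S3}
Under the assumptions of Theorem~\ref{T1}, fix $\kappa<\kappa'<\kappa^*$ and put $v:=u^\kappa$. Proposition~\ref{known}(ii) gives $v\le(\kappa/\kappa')u^{\kappa'}$. By part (iii) of that proposition,
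\begin{equation}\label{strict}
p\int v^{p-1}\omega^2\le(\kappa/\kappa')^{p-1}\|\omega\|^2\quad\text{for }\omega\in H^1_0(\R^N_+).
\end{equation}
Lemma~\ref{reg}(i), Hardy's inequality, and Rellich's theorem show that $\omega\mapsto\int v^{p-1}\omega^2$ is sequentially weakly continuous on $H^1_0(\R^N_+)$. By \eqref{el1},
\[
J(w):=\frac12\|w\|^2-\int F(v,w_+)
\]
is a $C^1$ functional on this space. Let $S$ be the best constant in $S\|\omega\|_{L^{p+1}}^2\le\|\omega\|^2$ on $H^1(\R^N)$, and set
\[
S_*:=S^{(p+1)/(p-1)},\qquad\ell_\infty:=\Big(\frac12-\frac1{p+1}\Big)S_*.
\]

\begin{Lemma}\label{level}
There is a nonnegative $\omega\in H^1_0(\R^N_+)\setminus\{0\}$ with $\sup_{t>0}J(t\omega)<\ell_\infty$.
\end{Lemma}
\begin{proof}
The function $F(v,w)-w^{p+1}/(p+1)$ is nonnegative and nondecreasing in $v$. It is at least $cvw^p$ for $w\ge2v$, because $g-w^p\ge(p-1)vw^{p-1}$ for $w\ge v$.

It therefore suffices to find functions $0\le\omega_j\in H^1_0(\R^N_+)$, balls $B^j$, and positive numbers $a_j$ and $\varepsilon_j\to0$ such that
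\begin{gather*}
\|\omega_j\|^2\le S_*+\varepsilon_j,\qquad\int\omega_j^{p+1}\ge S_*-\varepsilon_j,\qquad v\ge a_j\ \text{ in }B^j,\\
a_j^{-1}\inf_{B^j}\omega_j\to\infty,\qquad\varepsilon_j=o\Big(a_j\int_{B^j}\omega_j^p\Big).
\end{gather*}
Indeed, for a small fixed $t_0$ we then have $J(t\omega_j)\le\ell_\infty/2$ when $t\le t_0$. For $t\ge t_0$ and large $j$, we have $J(t\omega_j)\le\ell_\infty+C\varepsilon_j-ct_0^pa_j\int_{B^j}\omega_j^p$.

Let $p<p_S$. Then $S$ is attained by a positive solution $W$ of $-\Delta W+W=W^p$ in $\R^N$ \cite{BL}, and $W+|\nabla W|\le Ce^{-9|x|/10}$ by comparison. Take $\omega_j:=h(x_N)W(x-je_N)$ and $B^j:=B(je_N,1)$. We may choose $\varepsilon_j=Ce^{-3j/2}$. Since $v\ge\kappa P[\mu]$ and $\mu$ charges some ball, the asymptotics of the Poisson kernel \cite[Appendix A]{K} allow $a_j=ce^{-5j/4}$.

Let $p=p_S$. Then $S$ is the Sobolev constant. Let $W$ be the Aubin--Talenti solution of $-\Delta W=W^p$. Take for $\omega_j$ a fixed cutoff near $e_N$ times $j^{(N-2)/2}W(j(x-e_N))$. Take $B^j:=B(e_N,1/j)$ and $a_j=c$. By the estimates of \cite{BN}, we may choose $\varepsilon_j$ of order $j^{-1}$, $j^{-2}\log j$, $j^{-2}$ for $N=3,4,5$, respectively. In each case this is negligible compared with $\int_{B^j}\omega_j^p=cj^{-(N-2)/2}$.
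\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{T1}}]
By \eqref{el1} and \eqref{strict}, $J(w)\ge c\|w\|^2-C\|w\|^{p+1}$. Also $J(t\omega)\to-\infty$ as $t\to\infty$ for the function of Lemma~\ref{level}. The mountain pass lemma gives a sequence with $J(w_n)\to\ell\in(0,\ell_\infty)$ and $J'(w_n)\to0$. It is bounded, since $J(w)-J'(w)w/p_0\ge c\|w\|^2$ by \eqref{el2} and \eqref{strict}. A subsequence converges weakly to a critical point $w\ge0$.

Suppose $w=0$. Then $\int v^{p-1}w_n^2\to0$. By \eqref{el1}, along a subsequence $\|w_n\|^2$ and $\int(w_n)_+^{p+1}$ have a common limit $t$, and $\ell=(\frac12-\frac1{p+1})t$. Thus $t>0$ and $t\ge St^{2/(p+1)}$, so $\ell\ge\ell_\infty$. This contradiction shows that $w\ne0$.

It remains to show that $w\in L^q_\alpha$. We have $-\Delta w+w=Vw$ with $0\le V\le C(v^{p-1}+w^{p-1})$. Since $w\in L^{p+1}$, the form $\int V\omega^2$ is sequentially weakly continuous. Hence for every $\varepsilon>0$ there are $R$ and $C$ such that
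\begin{equation}\label{form}
\int V\omega^2\le\varepsilon\|\omega\|^2+C\int_{B_R\cap\R^N_+}\omega^2\quad\text{for }\omega\in H_0^1(\R^N_+).
\end{equation}
As in \cite{BK}, test the equation with $w\min\{w,n\}^{2s}$ and use \eqref{form}. This shows that $w\in L^{2s+2}$ implies $w^{s+1}\in H^1_0\subset L^{p+1}$. By iteration, $w\in L^r$ for all $r\in[2,\infty)$.

Next, test with $\zeta^2w$, where $\zeta:=\min\{e^{|x|/2},n\}$. Then
\[
\|\zeta w\|^2=\int V\zeta^2w^2+\int|\nabla\zeta|^2w^2\le\tfrac12\|\zeta w\|^2+C.
\]
So $e^{|x|/2}w\in L^2$, and $w\in L^1$. Therefore $w\in L^q\subset L^q_\alpha$. Since $w=G[g(v,w)]$ by \cite[Proposition 2.3]{K}, the function $v+w$ is a second solution.
\end{proof}

\section{Uniqueness for small $\kappa$}\label{S4}
\begin{proof}[Proof of Theorem~{\rm\ref{T2}}]
Let $\kappa$ be small and $v:=u^\kappa$. Since $G[1]\le1$, the iteration in Proposition~\ref{known}(ii) gives $v\le2\kappa\|\mu\|_\infty$. Put $\LL:=-\Delta+1-pv^{p-1}$ and $z:=x\cdot\nabla v+mv$. Then
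\[
\LL z=-2v\le0,\qquad\LL v^\vartheta\ge(1-\vartheta-pv^{p-1})v^\vartheta\ge0.
\]
By \eqref{star}, $z\le Z:=C\kappa^{1-\vartheta}v^\vartheta$ on the boundary. The function $z$ grows at most linearly, and $1-pv^{p-1}\ge1/2$. The maximum principle therefore gives $z\le Z$ in $\R^N_+$.

Let $v+w$ be any solution. If $p\le2$, then $Zk(v,w)\le C\kappa^{p-1}w^2$ by \eqref{el1}, and we use \eqref{poh1}. If $p>2$, our assumptions force $p>p_S$. The same bound then holds on $\{w\le CZ\}$, and we use \eqref{poh2}. In both cases $\int w^2\le C\kappa^{p-1}\int w^2$, so $w=0$.
\end{proof}

\section{Construction of a singular stable solution}\label{S5}
From now on $N\ge11$ and $p\ge p_{JL}$, that is, $b\ge2+2\sqrt{N-1}$. Set
\[
A:=m(N-2-m),\quad L:=A^{1/(p-1)},\quad U(x):=L|x|^{-m},\quad\Lambda:=\frac{(N-2)^2}4.
\]
Then $-\Delta U=U^p$, $(p-1)A=b+N-2$, and
\begin{equation}\label{JL}
\Lambda-pA=\frac{b^2}4-(p-1)A=\Big(\frac b2-1\Big)^2-(N-1)\ge0.
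\end{equation}
We write $x=r\sigma$, with $r=e^\tau$ and $\sigma\in\Sp:=S^{N-1}$. In these variables
\[
\Delta(r^{-m}y)=r^{-m-2}\D y,\qquad\D:=\partial_\tau^2+b\partial_\tau+\Delta_\Sp-A.
\]
This section is devoted to the following result.

\begin{Proposition}\label{sing}
There are $\eta,\delta>0$ and a positive solution $u_*\in C^\infty(\overline H\setminus\{0\})$ of $-\Delta u+u=u^p$, where $H:=\{x_N>-\eta\}$, with the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item $r^mu_*=L+O(r^\delta)$ as $r\to0$.
\item $u_*$ and its first and second derivatives are $O(e^{-3r/4})$ as $r\to\infty$.
\item For all $\omega\in H^1_0(H)$, with $\xi:=r^{(N-2)/2}\omega$,
\begin{equation}\label{coer}
Q(\omega):=\|\omega\|^2-p\int u_*^{p-1}\omega^2\,dx\ge\int\omega^2\,dx+\frac12\iint\xi_\tau^2\,d\tau\,d\sigma.
\end{equation}
\end{enumerate}
\end{Proposition}

\subsection{Homogeneous solutions}
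Let $\theta$ be the angle between $\sigma$ and $e_N$. For $a\in[0,A]$, let $f=f(a,\theta)$ solve
\[
f''+(N-2)\cot\theta\,f'=Af-af_+^p,\qquad f(0)=1,\quad f'(0)=0.
\]
For $s\in[0,L]$ put $\phi_s:=sf(s^{p-1},\cdot)$. Thus $\phi_0=0$, $\phi_L=L$, and $r^{-m}\phi_s$ solves $-\Delta u=u^p$ wherever $f>0$.

\begin{Lemma}\label{prof}
There is a cap $\Sigma=\{\theta<\theta_1\}$, with $\pi/2<\theta_1<\pi$, such that $f\ge1/2$ on $[0,A]\times\overline\Sigma$ and
\[
\int_\Sigma\big(|\nabla_\Sp\xi|^2+(\Lambda-p\phi_s^{p-1})\xi^2\big)\ge2\int_\Sigma\xi^2\quad\text{for }s\in[0,L],\ \xi\in H^1_0(\Sigma).
\]
\end{Lemma}
\begin{proof}
We claim that $f'>0$ on $(0,\pi/2]$ for every $a\in[0,A)$. This is clear for $a=0$. It is an open condition in $a$, because $f''(0)=(A-a)/(N-1)>0$.

Suppose it first fails at some $a<A$, and let $\phi$ be the corresponding $\phi_s$. Then $\phi'\ge0$ on $(0,\pi/2]$, and $\phi'$ vanishes somewhere in this interval. At an interior zero we would have $\phi''=0$, and $\phi$ would be constant by uniqueness for the ODE. Hence $\phi'(\pi/2)=0$.

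We exclude this by a spherical analogue of an identity of Giga and Kohn \cite{GK}. Let $Y:=\cos^2\theta-1/N$, so that
\[
\Delta_\Sp Y=-2NY,\qquad(\sin^{N-1}\theta\cos\theta)'=NY\sin^{N-2}\theta.
\]
Multiply $\Delta_\Sp\phi=A\phi-\phi^p$ by $\phi'\sin\theta\cos\theta$ and by $Y\phi$, and integrate over the hemisphere $\{\theta<\pi/2\}$. We obtain
\begin{align*}
\int\Big(\frac N2Y+1-2\cos^2\theta\Big)\phi'^2&=N\int Y\Big(\frac{\phi^{p+1}}{p+1}-\frac A2\phi^2\Big),\\
\int Y\phi^{p+1}&=\int Y\phi'^2+(A+N)\int Y\phi^2.
\end{align*}
Eliminating $\int Y\phi^{p+1}$ gives
\[
\int\frac{(b-1)\cos^2\theta+(1+2m)\sin^2\theta}{2+2m}\,\phi'^2=\frac{N(m+2)}{p+1}\int Y\phi^2.
\]
The left side is positive. The right side is not, since $Y$ is decreasing with mean zero and $\phi^2$ is nondecreasing. The claim follows.

Consequently, for $s\in(0,L]$, the function
\[
\zeta:=-r^{m+1}\partial_{x_N}(r^{-m}\phi_s)=m\phi_s\cos\theta+\phi_s'\sin\theta
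\]
is positive on the open hemisphere. It satisfies
\[
-\Delta_\Sp\zeta+(\Lambda-p\phi_s^{p-1})\zeta=\big(\Lambda-(m+1)(N-3-m)\big)\zeta=(b/2-1)^2\zeta.
\]
So the first Dirichlet eigenvalue of this operator on the hemisphere is at least $N-1>2$. This also holds for $s=0$, and $f\ge1$ on the hemisphere. The lemma follows from continuity with respect to the cap and compactness in $s$.
\end{proof}

\subsection{Linear equations on the cylinder}
The next lemma is standard; compare \cite{CHS}.

\begin{Lemma}\label{cyl}
Let $V\in L^\infty(\Sp)$. Call $\gamma\in\mathbb C$ a root if $\gamma^2+b\gamma$ is an eigenvalue of $-\Delta_\Sp+A-V$, and let $\mathcal E$ be the set of real parts of roots.

If $\beta\notin\mathcal E$ and $|f|\le e^{\beta\tau}$ on $\R\times\Sp$, then $(\D+V)\psi=f$ has a unique solution $\psi=R_\beta f$ with $e^{-\beta\tau}\psi$ bounded. It satisfies $|\psi|+|\nabla\psi|\le Ce^{\beta\tau}$.

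If $R_\beta f$ and $R_{\beta'}f$ are both defined and $\beta<\beta'$, their difference is a finite sum of terms $e^{\gamma\tau}Y(\sigma)$, and $\tau e^{\gamma\tau}Y(\sigma)$ for double roots. Here $\gamma$ is a root with $\beta<\operatorname{Re}\gamma<\beta'$, and $Y$ is a corresponding eigenfunction.
\end{Lemma}
\begin{proof}
Expand in eigenfunctions. Each resulting ODE has a unique fundamental solution bounded by $Ce^{\beta\tau-c|\tau|}$, with $c,C$ independent of the eigenvalue. This gives uniqueness, the bound in $L^2(\Sp)$, and the last assertion. Interior estimates give the pointwise bound.
\end{proof}

Since $b\ne0$, we have $0\in\mathcal E$ only if $0$ is an eigenvalue. For $V=pA$, the eigenvalues are $j(j+N-2)-(b+N-2)$, $j\ge0$. By \eqref{JL}, both roots for $j=0$ are real and less than $-1$. The roots for $j=1$ are $-1$ and $1-b$. For $j\ge2$, one root is positive and the other is less than $-b$. We fix $\delta\in(0,1/2)$ such that, for $V=pA$,
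\begin{equation}\label{gap}
\mathcal E\cap[-1-\delta,\delta]=\{-1\}.
\end{equation}
We shall also use the elementary inequality
\begin{equation}\label{oneD}
\int_{-\infty}^{\tau_1}e^{\delta\tau}\xi^2\,d\tau\le C(\tau_1,\delta)\Big(\int_\R\xi_\tau^2\,d\tau+\int_{\tau_1}^{\tau_1+1}\xi^2\,d\tau\Big).
\end{equation}

\subsection{Proof of Proposition~\ref{sing}}
\emph{Step 1: an approximate solution.}
Let $\Omega:=\{x_N>-2\}\setminus\{0\}$, viewed also as a subset of $\R\times\Sp$. Fix $\tau_0>0$ such that the slices of $\overline\Omega$ lie in $\Sigma$ for $\tau\ge\tau_0$. Take a smooth $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,1]$, $\chi>0$ on $(1,2)$, and $\chi=0$ on $[2,\infty)$. For large $T$, set
\[
s(t):=L\chi(t)^2,\qquad y_0(\tau,\sigma):=\phi_{s(\tau/T)}(\sigma),\qquad\eta:=e^{-4T}.
\]
Let $X$ be the space of functions on $\Omega$ with finite norm $\|f\|_X:=\sup|f|/\min\{1,e^{\delta\tau}\}$. The expression $\phi_{L\chi^2}=L\chi^2f(A\chi^{2p-2},\cdot)$ is $C^2$ in $\chi\in[0,1]$. Hence the error
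\[
E:=\D y_0-\eta^2e^{2\tau}y_0+y_0^p=(\partial_\tau^2+b\partial_\tau-\eta^2e^{2\tau})y_0
\]
satisfies $\|E\|_X\le C/T$. In Steps 1--3 the constants do not depend on $T$.

\medskip\noindent\emph{Step 2: a right inverse.}
We claim that $\LL:=\D-\eta^2e^{2\tau}+py_0^{p-1}$ has a right inverse $R:X\to X$ with $\|R\|\le C$, whose values are continuous up to $\{x_N=-2\}$. Moreover, for a fixed $t_1<2$,
\begin{equation}\label{bdry}
Rf=0\quad\text{on }\{x_N=-2,\ \tau\ge t_1T\}.
\end{equation}
No condition is imposed on the rest of the boundary. This is where we use the freedom to choose $\mu$.

We first attach a model operator and an open interval $I_t\ni t$ to each $t\in[1,2]$.
\begin{itemize}
\item For $t=1$, the model is $\D+pA$ and $I_1=(-\infty,1+\varepsilon)$. By \eqref{gap}, $R_0=R_\delta$ on zero extensions of elements of $X$. This operator is therefore bounded on $X$.
\item For $1<t<2$, the model is $\D+V$, where $V=p\phi_{s(t)}^{p-1}$ on $\Sigma$ and $V$ is constant on $\Sp\setminus\Sigma$. By unique continuation, the eigenvalues are strictly monotone in this constant. We choose it so that $0$ is not an eigenvalue, use $R_0$, and take $I_t\Subset(1,2)$.
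\item For $t=2$, the model is $\D-\eta^2e^{2\tau}$ and $I_2=(2-\varepsilon,\infty)$. We invert it by the Dirichlet Green operator of $-\Delta+\eta^2$ in $\{x_N>-2\}$. The Newtonian potential of $r^{-m-2}$ is $r^{-m}/A$, so this inverse has norm at most $1/A$ on bounded functions of $(\tau,\sigma)$. The corresponding gradient bound is uniform for $\tau\le3T$, by scaled boundary estimates.
\end{itemize}
Take $\varepsilon$ and the bounded intervals small, and then $T$ large. On $\Omega\cap\{\tau/T\in I_t\}$, the operator $\LL$ differs from its model by a potential that is small relative to the norm of the model inverse. Extension by zero and a Neumann series give a right inverse $R^t$ of $\LL$ on this set, with uniform bounds.

Choose a finite cover $\{I_{t}\}_{t\in\mathcal T}$ of $\R$, independent of $T$. Take a subordinate partition of unity $\chi_t$, and cutoffs $\tilde\chi_t$ supported in $I_t$ and equal to $1$ on $\operatorname{supp}\chi_t$. Set
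\[
R':=\sum_{t\in\mathcal T}\tilde\chi_t(\tau/T)\,R^t\,\chi_t(\tau/T).
\]
The operator $\LL R'-\mathrm{Id}$ consists of commutators with the $\tilde\chi_t(\tau/T)$, so its norm on $X$ is $O(1/T)$. Thus $R:=R'(\LL R')^{-1}$ has the claimed properties.

\medskip\noindent\emph{Step 3: the exact solution and its stability.}
On a ball of radius $C/T$ in $X$, the map
\[
\psi\mapsto-R\big(E+(y_0+\psi)_+^p-y_0^p-py_0^{p-1}\psi\big)
\]
has Lipschitz constant $o(1)$ as $T\to\infty$. It therefore has a fixed point with $\|\psi\|_X\le C/T$. Put $y:=y_0+\psi$ and $u:=r^{-m}y$. Then $-\Delta u+\eta^2u=u_+^p$ in $\Omega$.

For $\tau\le t_1T$ we have $y_0\ge c$, so $u>0$ there. By \eqref{bdry}, $u\ge0$ on the whole plane $\{x_N=-2\}$, and $u$ has compact support in that plane. Since $u\to0$ at infinity, the maximum principle gives $u>0$ in $\Omega$.

For $\omega\in C_c^\infty(\Omega)$, Lemma~\ref{prof} and \eqref{JL} give
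\begin{align*}
\int(|\nabla\omega|^2-pu^{p-1}\omega^2)&=\iint\big(\xi_\tau^2+|\nabla_\Sp\xi|^2+(\Lambda-py^{p-1})\xi^2\big)\\
&\ge\iint\xi_\tau^2+\iint_{\{\tau>\tau_0\}}\xi^2-\frac CT\iint_{\{\tau<\tau_0\}}e^{\delta\tau}\xi^2.
\end{align*}
By \eqref{oneD}, this is at least $\frac12\iint\xi_\tau^2$ for large $T$.

\medskip\noindent\emph{Step 4: rescaling.}
Fix such a $T$ and set $u_*(x):=\eta^{-m}u(x/\eta)$. This function solves $-\Delta u_*+u_*=u_*^p$ in $\{x_N>-2\eta\}\setminus\{0\}$ and satisfies (i). Property (iii) follows by scaling and density. Comparison with $Ce^{-3r/4}$ outside a large ball, followed by interior Schauder estimates, gives (ii) on $\overline H$. \qed

\section{Proof of Theorem~\ref{T3}}\label{S6}
After a translation, we pose \eqref{P} in $H$ and take $\mu:=u_*|_{\partial H}$. Since $P[\mu]$ is bounded and decays exponentially, $\mu$ is admissible for every $(q,\alpha)$. By Lemma~\ref{reg}(ii) and comparison, every solution is bounded and decays exponentially together with its gradient. Since $b>0$, the function $u_*$ belongs to $H^1\cap L^{p+1}(H)$ and satisfies the equation weakly in all of $H$.

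\subsection{Identification of the threshold}
The following lemma proves assertion (i). It uses the truncation of \cite{BCMR} and a stability argument as in \cite{BV}.

\begin{Lemma}\label{thr}
We have $\kappa^*=1$, and there is no solution for $\kappa=1$. Moreover, $u^\kappa\uparrow u_*$ as $\kappa\uparrow1$.
\end{Lemma}
\begin{proof}
The function $\Gamma(t):=t(1+\varepsilon t^{p-1})^{-1/(p-1)}$ is bounded and concave. It satisfies $t^p\Gamma'=\Gamma^p$ and $t\Gamma'\le\Gamma$. Hence $\bar u:=\Gamma(u_*)$ satisfies $-\Delta\bar u+\bar u\ge\bar u^p$, the origin being removable. Given $\kappa<1$, we have $\bar u\ge\kappa\mu$ on $\partial H$ for small $\varepsilon$. The maximum principle and Proposition~\ref{known}(ii) give $\kappa^*\ge1$ and $u^\kappa\le u_*$.

Let $u$ be any solution with $\kappa\le1$, and put $\LL_*:=-\Delta+1-pu_*^{p-1}$. By convexity, $\LL_*(u_*-u)\le0$. Let $\tilde\mu$ be $\mu(x')$ times a cutoff in $x_N$ that equals $1$ on $\partial H$ and vanishes for $x_N>-\eta/2$. Test the inequality with $\omega:=(u_*-u-(1-\kappa)\tilde\mu)_+$. By \eqref{coer},
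\[
\|\omega\|_{L^2}\le(1-\kappa)\|\LL_*\tilde\mu\|_{L^2}.
\]
For $\kappa=1$ this gives $u\ge u_*$, which is impossible because $u$ is bounded. For $u=u^\kappa$ it gives the convergence.
\end{proof}

\subsection{Uniqueness near the threshold}
We need a variant of Pacard's $\varepsilon$-regularity theorem \cite{Pa}, proved in the appendix.

\begin{Lemma}\label{eps}
There is $\varepsilon=\varepsilon(N,p)>0$ with the following property. Let $D$ be a half space with $0\in\overline D$, and let $0\le\lambda\le1$. Let $v\in C^1$ and $w\in C^2$ be nonnegative on $\overline{D\cap B_2}$, with $-\Delta w+\lambda^2w=g(v,w)$ there and $w=0$ on $\partial D\cap B_2$. If
\[
v+|\nabla v|\le\varepsilon,\qquad\int_{D\cap B_2}(|\nabla w|^2+w^2+w^{p+1})\le\varepsilon,
\]
then $w(0)\le1$.
\end{Lemma}

Suppose that assertion (ii) is false. Then there are $\kappa_n\uparrow1$ and solutions $u_n\ne v_n:=u^{\kappa_n}$. Put $w_n:=u_n-v_n\ge0$. We shall prove that $u_n\le u_*$ for large $n$, passing to subsequences without mention.

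\medskip\noindent\emph{Step 1: $u_n\to u_*$ uniformly on $H\setminus B_\rho$ for every $\rho>0$.}
Since $v_n\le u_*$, gradient estimates give
\[
v_n+|x\cdot\nabla v_n+mv_n|\le Z:=Cr^{-m}e^{-r/2}\in L^{p+1}(H).
\]
By \eqref{poh2},
\begin{equation}\label{dom}
\int w_nk(v_n,w_n)\le C\int_{\{w_n\le CZ\}}Zk(v_n,w_n),
\end{equation}
and the last integrand is at most $CZ^{p+1}$. We have $w_n^{p+1}\le Cw_nk(v_n,w_n)$ where $w_n\ge v_n$. Thus $w_n$ is bounded in $L^{p+1}$. It is also bounded in $H^1_0$, because
\begin{equation}\label{H1}
\|w_n\|^2\le C\int(u_*^{p-1}w_n^2+w_n^{p+1}).
\end{equation}
So $w_n\to w\ge0$ weakly and a.e., where $-\Delta w+w=g(u_*,w)$.

Let $Y(\tau)$ be the spherical mean of $r^mw$. We have $g(u_*,w)\ge\max\{w^p,pu_*^{p-1}w\}$, and $pr^2u_*^{p-1}\to pA>A$ as $r\to0$. Jensen's inequality gives
\[
(e^{b\tau}Y')'\le-ce^{b\tau}Y^p\quad\text{near }\tau=-\infty.
\]
Since $Y\ge0$, the limit of $e^{b\tau}Y'$ at $-\infty$ cannot be positive. Hence $Y$ is nonincreasing, and integration gives $Y'\le-(c/b)Y^p$. This forces blow-up in finite backward time unless $Y=0$ near $-\infty$. Thus $w$ vanishes near the origin, and $w=0$ by the strong maximum principle.

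Dominated convergence in \eqref{dom} and on $\{w_n\le v_n\}$ now gives $w_n\to0$ in $L^{p+1}$. By \eqref{H1}, $w_n\to0$ in $H_0^1$. Apply Lemma~\ref{eps} after rescaling balls of a small fixed radius. It shows that $w_n$ is uniformly bounded away from the origin, and local estimates show that $w_n\to0$ uniformly there. Finally, $v_n\to u_*$ uniformly away from the origin, by Lemma~\ref{thr} and the gradient estimates.

\medskip\noindent\emph{Step 2: the scale at which $u_n$ leaves $u_*$.}
Put $\psi_n:=r^m(u_n-u_*)$ and $M:=\D+pA$. Where $r$ is small and $|\psi_n|\le L/2$,
\[
|M\psi_n|\le C(|\psi_n|+r^\delta)|\psi_n|.
\]
Fix a small $\varepsilon_0>0$, and fix $r_0<\eta/2$ with $r_0^\delta\le\varepsilon_0$. Since $u_n$ is bounded, $\psi_n\to-L$ as $r\to0$. By Step 1, there is a largest radius $\lambda_n<r_0$ at which $\max_\Sp|\psi_n|=\varepsilon_0$, and $\lambda_n\to0$. Write $t:=\log(r/\lambda_n)$. We claim that
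\begin{equation}\label{neck}
|\psi_n|\le C\varepsilon_0e^{-\delta t}+o(1)r^\delta\quad\text{for }\lambda_n\le r\le r_0,
\end{equation}
with $C$ independent of $n$ and $\varepsilon_0$.

Let $\hat\psi$ be $\psi_n$ times a cutoff in $\tau$ that is supported in $\{2\lambda_n\le r\le r_0/2\}$ and equals $1$ on $\{4\lambda_n\le r\le r_0/4\}$. Interior estimates and Step 1 give
\[
|M\hat\psi|\le C\varepsilon_0|\hat\psi|+C\Theta,\qquad\Theta:=\varepsilon_0e^{-\delta t}+\varepsilon_nr^\delta,
\]
for some positive $\varepsilon_n\to0$. Split $M\hat\psi$ in proportion to the two terms of $\Theta$, and use Lemma~\ref{cyl} with $\beta=\pm\delta$. By \eqref{gap},
\[
\sup|\hat\psi|/\Theta\le C\varepsilon_0\sup|\hat\psi|/\Theta+C.
\]
For small $\varepsilon_0$ this proves \eqref{neck}.

\medskip\noindent\emph{Step 3: an estimate of $W_n:=(u_n-u_*)_+$.}
Let $\zeta$ be a radial cutoff that vanishes in $B_{\lambda_n}$, equals $1$ outside $B_{2\lambda_n}$, and satisfies $|\nabla\zeta|\le C/\lambda_n$. Testing the equation of $u_n-u_*$ with $\zeta^2W_n\in H^1_0(H)$ gives
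\[
Q(\zeta W_n)=\int|\nabla\zeta|^2W_n^2+\int\zeta^2W_nk(u_*,W_n).
\]
For $r\ge r_0$ we have $k(u_*,W_n)\le o(1)W_n$, by Step 1. For $\lambda_n\le r\le r_0$ we have $k(u_*,W_n)\le Cr^{-2}|\psi_n|W_n$. The function $\xi:=r^{(N-2)/2}\zeta W_n$ vanishes for $t\le0$, so
\begin{equation}\label{slice}
\int_\Sp\xi^2\,d\sigma\le t\iint\xi_\tau^2\quad\text{for each }t>0.
\end{equation}
By \eqref{neck}, \eqref{slice}, \eqref{oneD}, and \eqref{coer},
\[
\int\zeta^2W_nk(u_*,W_n)\le(C\varepsilon_0+o(1))Q(\zeta W_n).
\]
For small $\varepsilon_0$, which we now fix, it follows that
\begin{equation}\label{key}
Q(\zeta W_n)\le2\int|\nabla\zeta|^2W_n^2\le C\lambda_n^b.
\end{equation}
Since $\xi=r^{b/2}\zeta(\psi_n)_+$, another use of \eqref{coer} and \eqref{slice} yields
\begin{equation}\label{oneside}
\|(\psi_n)_+\|_{L^2(\Sp)}\le C\sqrt t\,e^{-bt/2}\quad\text{for }2\lambda_n\le r\le r_0.
\end{equation}

\medskip\noindent\emph{Step 4: the blow-up limit at infinity.}
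Set $\tilde u_n(x):=\lambda_n^mu_n(\lambda_nx)$, so that $-\Delta\tilde u_n+\lambda_n^2\tilde u_n=\tilde u_n^p$. In the new variable, $t=\log|x|$. By \eqref{neck}, $\tilde u_n$ converges in $C^2_{\rm loc}(\{|x|>1\})$ to $\tilde u=|x|^{-m}(L+\psi)$, where
\[
|\psi|\le Ce^{-\delta t},\qquad|M\psi|\le C\psi^2.
\]
Cut $\psi$ off near $t=1$, and apply Lemma~\ref{cyl} and \eqref{gap} repeatedly. The decay rate doubles as long as it stays below $1$, so $\psi=O(e^{-\beta t})$ for every $\beta<1$. One more application gives $\psi=e^{-t}a\cdot\sigma+O(e^{-(1+\delta)t})$ in $C^1$, for some $a\in\R^N$. As $b/2>1$, \eqref{oneside} forces $a=0$. Therefore
\begin{equation}\label{far}
|\tilde u-U|+|x||\nabla(\tilde u-U)|\le C|x|^{-m-1-\delta}\quad\text{for large }|x|.
\end{equation}

\medskip\noindent\emph{Step 5: approximate radial symmetry.}
Expansions such as \eqref{far} are known to give symmetry of smooth entire solutions \cite{Z,G}. We have no bound near the origin yet, so we move planes for $\tilde u_n$ itself. We claim that, for every $s_0>0$, every sufficiently large $K$, and then all large $n$,
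\begin{equation}\label{mono}
\tilde u_n(x)\le\tilde u_n(\bar x)\quad\text{whenever }|\bar x|+2s_0\le|x|\le K.
\end{equation}

Let $e\in\Sp$ and $s\in[s_0,K)$, and let $x^s$ be the reflection of $x$ in $\{x\cdot e=s\}$. We first check that
\begin{equation}\label{start}
\tilde u_n(x^s)>\tilde u_n(x)\quad\text{if }|x|=K,\ x\cdot e>s.
\end{equation}
Here $K^2-|x^s|^2=2s|x-x^s|$, and hence $U(x^s)-U(x)\ge mLs_0K^{-m-2}|x-x^s|$. By \eqref{far}, for large $n$ the Lipschitz constant of $\tilde u_n-U$ on $\{K/2\le|x|\le K\}$ is at most $CK^{-m-2-\delta}$. For large $K$ this proves \eqref{start} when $|x^s|\ge K/2$.

In $B_{K/2}$, the inequality $-\Delta\tilde u_n+\lambda_n^2\tilde u_n\ge0$ gives $\tilde u_n\ge(1-\lambda_n^2K^2)\min_{\partial B_{K/2}}\tilde u_n$. By \eqref{far}, the ratio of this lower bound to $\tilde u_n(x)$ is close to $2^m>1$. This proves \eqref{start} in the remaining case.

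For fixed $n$, the difference $\tilde u_n(x^s)-\tilde u_n(x)$ solves a linear equation with bounded coefficient in the cap $B_K\cap\{x\cdot e>s\}$. By \eqref{start}, its boundary values are nonnegative and not identically zero. Decrease $s$ from $K$, using the maximum principle for sets of small measure and the strong maximum principle as in \cite{BeN}. The difference stays positive in the cap for all $s\ge s_0$.

For $x,\bar x$ as in \eqref{mono}, the bisecting plane has $s=(|x|^2-|\bar x|^2)/(2|x-\bar x|)\ge s_0$. The claim follows.

\medskip\noindent\emph{Step 6: identification of the limit.}
Test the equation with a high power of a cutoff and use H\"older's inequality. This shows that the mean of $\tilde u_n$ over $B_\rho$ is at most $C\rho^{-m}$ for $\rho\le1$. By \eqref{mono}, $\tilde u_n$ is then locally bounded in $\R^N\setminus\{0\}$. It converges there in $C^2_{\rm loc}$ to a positive radial solution $\tilde u\le C|x|^{-m}$ of $-\Delta\tilde u=\tilde u^p$.

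The function $y(t):=|x|^m\tilde u$ is bounded on $\R$ and satisfies
\[
y''+by'-Ay+y^p=0,\qquad y(+\infty)=L,\qquad|y(0)-L|=\varepsilon_0.
\]
The energy $\frac12y'^2-\frac A2y^2+\frac1{p+1}y^{p+1}$ is strictly decreasing. So, as $t\to-\infty$, $y$ tends to an equilibrium other than $L$, that is, to $0$. The unstable exponent at $0$ is $m$, so $y=O(e^{mt})$. Hence $\tilde u$ is bounded and extends smoothly to the origin.

As long as $y<L$, the inequality $Ay-y^p\le(p-1)A(L-y)$ and \eqref{JL} show that $e^{bt/2}(L-y)$ is convex. This function is positive near $-\infty$ and tends to $0$ there. It is therefore increasing and never vanishes. This gives the classical inequality $\tilde u<U$.

It remains to exclude concentration at the origin. The Pohozaev identity in $B_\rho$ expresses
\[
\Big(\frac{N-2}2-\frac N{p+1}\Big)\int_{B_\rho}\tilde u_n^{p+1}+\lambda_n^2\int_{B_\rho}\tilde u_n^2
\]
through integrals over $\partial B_\rho$, where $\tilde u_n\to\tilde u$ in $C^1$. The first coefficient is positive. Testing the equation with $\tilde u_n$ as well, we obtain
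\[
\limsup_{n\to\infty}\rho^{-b}\int_{B_\rho}(|\nabla\tilde u_n|^2+\tilde u_n^{p+1})\le C\rho^{N-1-b}=C\rho^{1+2m}.
\]
The left side is the scale invariant energy. Fix $\rho$ small. Lemma~\ref{eps} with $v=0$, applied after rescaling, shows that $\tilde u_n$ is uniformly bounded in $B_{\rho/2}$.

\medskip\noindent\emph{Step 7: conclusion.}
By Proposition~\ref{sing}(i), $\lambda_n^mu_*(\lambda_nx)/U(x)\to1$ uniformly in $B_2\setminus\{0\}$. Step 6 therefore gives $u_n<u_*$ in $B_{2\lambda_n}$ for large $n$. Then \eqref{key} gives $Q(W_n)\le0$, so $u_n\le u_*$ in $H$ by \eqref{coer}. Consequently
\[
\|w_n\|^2=\int(u_n^p-v_n^p)w_n\le p\int u_*^{p-1}w_n^2,
\]
and \eqref{coer} gives $w_n=0$. This contradiction completes the proof of Theorem~\ref{T3}. \qed

\appendix
\section{Proof of Lemma~\ref{eps}}
Extend $w$ by zero. Fix $x_0\in\overline D\cap B_1$. For $0<r<1$, put $w_r(x):=r^mw(x_0+rx)$, and define $v_r$ in the same way. A dot denotes $r\partial_r$. Set
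\begin{gather*}
E(r):=\int_{B_1}\Big(\frac{|\nabla w_r|^2+\lambda^2r^2w_r^2}2-F(v_r,w_r)\Big)+\frac m2\int_{\partial B_1}w_r^2,\\
I(r):=\int_{B_1}w_r^{p+1},\qquad I_*:=\sup_{0<r<1}I(r)<\infty.
\end{gather*}
Let $D_r:=(D-x_0)/r$, with outer normal $\nu$. Differentiation and the equation give
\begin{align*}
\dot E&=\int_{\partial B_1}\dot w_r^2+\lambda^2r^2\int_{B_1}w_r^2+\frac12\int_{B_1\cap\partial D_r}(x\cdot\nu)|\nabla w_r|^2-\int_{B_1}k(v_r,w_r)\dot v_r\\
&\ge\int_{\partial B_1}\dot w_r^2-C\varepsilon r^m(1+I_*),
\end{align*}
since $x\cdot\nu\ge0$. We have $E(0+)=0$, and $E(r_1)\le C\varepsilon$ for some $r_1\in(1/2,1)$. Therefore
\begin{equation}\label{A1}
\sup_{r\le1/2}E(r)\le C\varepsilon(1+I_*),\qquad\int_0^{1/2}\int_{\partial B_1}\dot w_r^2\,\frac{dr}r\le C\varepsilon(1+I_*).
\end{equation}

Test the equation with $w_r$ and use \eqref{el1} and \eqref{el2}. This gives
\[
E(r)-\frac12\int_{\partial B_1}w_r\dot w_r=\int_{B_1}\Big(\frac12w_rg(v_r,w_r)-F(v_r,w_r)\Big)\ge cI(r)-C\varepsilon.
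\]
Integrate over $r\in(\rho,2\rho)$ against $dr/r$, where $\rho\le1/4$. On this interval $I(\rho)\le CI(r)$, and $\int_\rho^{2\rho}\int_{\partial B_1}w_r^2\,dr/r\le C(1+I_*)$. By \eqref{A1} and the Cauchy--Schwarz inequality,
\[
I(\rho)\le C\sqrt\varepsilon\,(1+I_*).
\]
For $\rho\ge1/4$, the hypothesis gives $I(\rho)\le C\varepsilon$. Hence $I_*\le C\sqrt\varepsilon$ for small $\varepsilon$, uniformly in $x_0$.

Suppose that $w(0)>1$. Let $x_0$ maximize $(1-|x|)^mw(x)$ on $\overline{B_1}$, and put $r:=\frac12w(x_0)^{-1/m}<\frac12(1-|x_0|)$. Then $w_r\le1$ in $B_1$ and $w_r(0)=2^{-m}$. Gradient estimates up to the flat boundary give $I(r)\ge c(N,p)$. This is a contradiction for small $\varepsilon$. \qed

\end{document}
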